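\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Hh}{\operatorname{H}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\dq}{/^{\mathbf L}}

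\title{Silting mutation is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no algorithm decides whether two silting objects are related by a sequence of irreducible mutations. This is already so for $\Lambda$ and $\Lambda[1]$, where $\Lambda$ is a finite dimensional graded algebra with two simple modules, or a finite dg quiver with two vertices.

For ungraded algebras of finite global dimension, it is undecidable whether the simultaneous mutation at two vertices is a composite of mutations at these vertices taken one at a time.
\end{abstract}

\maketitle

\section{Introduction}

Silting objects go back to Keller and Vossieck \cite{KV}. Aihara and Iyama \cite{AI} showed that any indecomposable summand of a silting object can be exchanged, to the left or to the right, and asked when these irreducible mutations act transitively. They do for local and for hereditary algebras \cite{AI}, and for silting-discrete algebras \cite{Aihara}. In general they do not even connect an algebra to its shift: for certain weakly symmetric surface algebras the two lie in different components \cite{HL}.

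Oppermann \cite{Opp} described mutation at a vertex without loops as a combinatorial operation on dg quivers. One may hope that such a rule leads to a criterion telling which silting objects can be reached from a given one. We show that there is no effective criterion, even for two vertices, and even when no loops ever occur.

\begin{theorem} \label{thm.main}
Let $k$ be any field. Each of the following problems, with input defined over the prime field of $k$, is undecidable.
\begin{enumerate}
\item Given a finite dimensional non-negatively graded algebra $\Lambda$ with two simple modules, regarded as a homologically graded dg algebra with zero differential: can $\Lambda[1]$ be obtained from $\Lambda$ by irreducible left and right silting mutations?
\item The same question for a finite dg quiver $\Lambda$ with two vertices, concentrated in non-negative degrees, whose homology is finite dimensional in each degree.
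\item Given an ungraded finite dimensional algebra $A$ of finite global dimension and two vertices $i,j$: can the left mutation of $A$ at $P_i \oplus P_j$ be obtained from $A$ by irreducible mutations which keep all other indecomposable projectives?
\end{enumerate}
\end{theorem}

In each case we reduce from the halting problem. Since a sequence of mutations can be found by search when it exists, there is no computable bound for the length of a shortest one. The proof also shows that one cannot decide whether mutation ever leads to an endomorphism algebra whose quiver has no oriented cycles. By contrast, mutation-acyclicity of cluster quivers is decidable for up to four vertices \cite{AHJL}.

We do not settle problem (1) for algebras concentrated in degree $0$; for these we only have (3). Nor do we settle whether transitivity on all silting objects is decidable.

\medskip
To encode a computation, we mutate the same summand again and again, and arrange for the arrows leaving it to disappear at some point precisely if a given Turing machine halts. This step is close in spirit to Anick's work on Hilbert series \cite{Anick}. The main difficulty is to control all \emph{other} sequences of mutations when the machine does not halt. We prove that they form a tree which contains no shift of $\Lambda$. The argument is modelled on Warkentin's forks \cite{War}, but it cannot be purely numerical, since the differential determines which arrows cancel.

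The two criteria we need are stated in Section~\ref{sec.mutation} and illustrated in Section~\ref{sec.examples}. Section~\ref{sec.gaps} encodes Turing machines, and Section~\ref{sec.proof} deduces Theorem~\ref{thm.main}. The criteria are proved in Sections~\ref{sec.tree} and~\ref{sec.rich}.

\section{Setup} \label{sec.setup}

Dg algebras are graded homologically and concentrated in non-negative degrees. Paths are composed from right to left. We let $\Lambda$ be such a dg algebra with all $\Hh_n \Lambda$ finite dimensional. Its category $\T = \per \Lambda$ of perfect right modules is Hom-finite and Krull--Schmidt. We write $[P]$ for the ideal of maps factoring through $\add P$.

An object $T$ is \emph{silting} if $\Hom(T,T[i]) = 0$ for all $i>0$ and $\thick T = \T$. Let $X \oplus P$ be basic silting, and form a triangle
\[ X \xrightarrow{f} P_0 \xrightarrow{g} X' \longrightarrow X[1], \]
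where $f$ is a minimal left $\add P$-approximation. Then $g$ is a minimal right $\add P$-approximation, and the \emph{left mutation} $X' \oplus P$ is basic silting. Right mutation is dual, and is inverse to left mutation \cite[Section~2]{AI}. Unless stated otherwise mutations are \emph{irreducible}, that is $X$ and $X'$ are indecomposable. They are the edges of the \emph{mutation graph}. A silting object is \emph{reachable} if it lies in the component of $\Lambda$.

We use silting reduction in the following form \cite[Section~3]{IY}. Let $P$ be a summand of a silting object. If neither $Z \oplus P$ nor $Z' \oplus P$ has positive self-extensions, then
\begin{equation} \label{eq.IY}
\Hom_{\T/\thick P}(Z,Z') = \Hom_{\T}(Z,Z')/[P].
\end{equation}
Moreover, the silting objects containing $P$ correspond bijectively to those of $\T/\thick P$. By \eqref{eq.IY} this bijection respects approximations, and hence mutation.

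For $P = e\Lambda$ we have $\T/\thick P = \per(\Lambda \dq e)$, where the \emph{derived quotient} $\Lambda \dq e$ is a dg algebra fitting into a triangle
\begin{equation} \label{eq.quot}
\Lambda e \Lt_{e \Lambda e} e\Lambda \longrightarrow \Lambda \longrightarrow \Lambda \dq e \longrightarrow ;
\end{equation}
see \cite{Dr,KY}. In particular, tensoring with $\Lambda \dq e$ does not change a module annihilated by $e$. If $\Lambda$ is a dg quiver, then $e\Lambda$ is graded projective over $e \Lambda e$, and $\Lambda \dq e$ is obtained by deleting the vertices in $e$.

\section{Mutation with two vertices} \label{sec.mutation}

From now on $\Lambda = X \oplus Y$, with $X = e_X\Lambda$ and $Y = e_Y \Lambda$ indecomposable and not isomorphic.

\begin{definition}
A basic silting object $W \oplus Z$ with $W$ and $Z$ indecomposable is \emph{loop-free} if $\End(W) = k + [Z]$ and $\End(Z) = k + [W]$.
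\end{definition}

In this case the radical $\m_Z$ of $\End(Z)$ consists of the maps factoring through $\add W$, and vice versa. Thus $\m_Z \Hom(W,Z) = \Hom(W,Z) \m_W$. The quotient of $\Hom(W,Z)$ by this subspace is denoted by $\Irr(W,Z)$, and its dimension $a(W,Z)$ is the number of arrows from $W$ to $Z$. For maps $f_1, \dots, f_a \colon W \to Z$ the following are equivalent:
\begin{itemize}
\item they form a basis of $\Irr(W,Z)$;
\item they are the components of a minimal left approximation $W \to Z^a$;
\item they are the components of a minimal right approximation $W^a \to Z$.
\end{itemize}

We will work under the following hypothesis.
\begin{itemize}
\item[(H)] $\Lambda$ is loop-free, and $\Hh_0\Lambda/[\Hh_0\Lambda,\Hh_0\Lambda]$ has dimension $2$.
\end{itemize}
It excludes loops by the trace argument of Lenzing \cite{Len}.

\begin{lemma} \label{lem.loopfree}
Under {\rm (H)}, every reachable silting object is loop-free.
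\end{lemma}

\begin{proof}
For a silting object $T$, the space $\End(T)/[\End(T),\End(T)]$ is the zeroth Hochschild homology of the derived endomorphism ring of $T$. This is a derived invariant \cite{Kel}, so it has dimension $2$.

Let $W \oplus Z$ be loop-free, and consider a left mutation
\[ W \xrightarrow{f} Z^a \xrightarrow{g} W' \xrightarrow{\delta} W[1]. \]
Any $u \in \End(W')$ extends to an endomorphism of this triangle, since $g$ is an approximation. Its component on $W$ has the form $c + sf$ with $c \in k$. Then $\delta(u-c) = (sf)[1]\delta = 0$, so $u-c$ factors through $g$. Hence $\End(W') = k + [Z]$.

The algebra $\End(Z)/[W']$ is local with residue field $k$. If it were not $k$, then $\End(W' \oplus Z)$ would have the commutative quotient $k \times k[x]/(x^2)$ of dimension $3$, which is impossible. Right mutation is dual.
\end{proof}

In particular the components of $g$ form a basis of $\Irr(Z,W')$, and so $a(Z,W') = a(W,Z)$.

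\begin{theorem} \label{thm.tree}
Assume {\rm (H)}.
\begin{enumerate}
\item If $a(W,Z) \leqslant 1$ for some reachable $W \oplus Z$, then $\Lambda[1]$ is reachable.
\item Otherwise the component of $\Lambda$ is a $4$-regular tree, and it contains no $\Lambda[m]$ with $m \neq 0$.
\end{enumerate}
\end{theorem}

This is proved in Section~\ref{sec.tree}. Its condition involves all reachable objects. We now describe a situation in which a single line of mutations suffices.

Put $Y_0 = Y$, and define $Y_n$ and $a_n$ for $n \in \mathbb{Z}$ by the mutation triangles
\[ Y_n \longrightarrow X^{a_n} \longrightarrow Y_{n+1} \longrightarrY_n[1]. \]
Write $\overline{\Lambda} = \Lambda \dq e_X$, and consider the hypothesis
\begin{itemize}
\item[(H$'$)] $\End(X) = k$, \quad $\Hh_0 \overline{\Lambda} = k$, \quad $\Hh_1 \overline{\Lambda} = 0$.
\end{itemize}
It implies (H). Indeed, $\Lambda$ is loop-free by \eqref{eq.IY}. Moreover $hb = 0$ for all $b \colon X \to Y$ and $h \colon Y \to X$, so $bh$ is a commutator.

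\begin{theorem} \label{thm.line}
Assume {\rm (H$'$)}. If $a_n \leqslant 1$ for some $n \in \mathbb{Z}$, then $\Lambda[1]$ is reachable. If $a_n \geqslant 4$ for all $n \in \mathbb{Z}$, then it is not.
\end{theorem}

This is proved in Section~\ref{sec.rich}. The $a_n$ are Betti numbers, as follows. Put
\[ R = e_X \Lambda e_X, \qquad M = e_X \Lambda e_Y, \qquad N = e_Y \Lambda e_X, \]
and let $S_X$ denote the simple right or left module at $X$.

\begin{lemma} \label{lem.betti}
Assume {\rm (H$'$)}. For all $n \in \mathbb{Z}$ we have
\[ a_n = a(Y_n,X) = \dim \Hom(Y_n,X) = \dim \Hom(X,Y_{n+1}), \]
and for $n \geqslant 0$ we have
\begin{align*}
a_n & = \dim \Hh_n(k \Lt_R M) = \dim \Hh_{n+1}(S_X \Lt_\Lambda \overline{\Lambda}), \\
a_{-1-n} & = \dim \Hh_n(N \Lt_R k) = \dim \Hh_{n+1}(\overline{\Lambda} \Lt_\Lambda S_X).
\end{align*}
\end{lemma}

\begin{proof}
The first claim holds since $\m_X = 0$. The dg $R$-modules $M^{(n)} = \mathbf{R}\!\Hom(Y_n,X)$ have no homology in negative degrees. They fit into triangles $M^{(n+1)} \to R^{a_n} \to M^{(n)} \to$, whose second map is bijective on $\Hh_0$. As $\Hh_0 R = k$, it follows that
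\[ \Hh_i(k \Lt_R M^{(n+1)}) \cong \Hh_{i+1}(k \Lt_R M^{(n)}) \qquad \text{for } i \geqslant 0. \]
Hence $\Hh_0 M^{(n)} \cong \Hh_n(k \Lt_R M)$. Tensoring \eqref{eq.quot} with $S_X$ gives $S_X \Lt_\Lambda \overline{\Lambda} \cong (k \Lt_R M)[1]$. The last line is dual.
\end{proof}

\section{Examples} \label{sec.examples}

\begin{example}
Let $\Lambda$ be a bound quiver algebra with two vertices and finite global dimension. Its radical consists of sums of commutators \cite{Len}. So (H) holds, and Theorem~\ref{thm.tree} applies.
\end{example}

\begin{construction} \label{const.RMN}
Let $R$ be a finite dimensional non-negatively graded algebra with $R_0 = k$. Let $M$ and $N$ be finite dimensional non-negatively graded left and right $R$-modules. We put
\[ \Lambda(R,M,N) = \begin{pmatrix} R & M \\ N & k \oplus (N_0 \otimes M_0) \end{pmatrix}. \]
The product $M \times N \to R$ is zero, the product $N \times M \to N_0 \otimes M_0$ is the projection to degree $0$, and $N_0 \otimes M_0$ annihilates $M$, $N$ and itself. This is a finite dimensional graded algebra with two simple modules.

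The map $N \Lt_R M \to k \oplus (N_0 \otimes M_0)$ is injective on $\Hh_0$ with cokernel $k$, and its target lies in degree $0$. By \eqref{eq.quot}, hypothesis (H$'$) holds.
\end{construction}

We write $\langle j \rangle$ for raising the degrees of a graded module by $j$.

\begin{example}
Let $R = k[\xi]/(\xi^2)$ with $\xi$ of degree $1$. Then $k \Lt_R k$ has one-dimensional homology in each even degree $\geqslant 0$, and none in odd degrees. For $M = N = (k \oplus k\langle 1\rangle)^4$ all $a_n$ equal $4$. So the shifts of $\Lambda(R,M,N)$ lie in pairwise different components.

Now replace $M$ by
\[ \big(k\langle 1\rangle \oplus R \oplus R\langle 2\rangle \oplus \dots \oplus R\langle 2m-2\rangle\big)^4. \]
Then $a_n = 4$ for all $n < 2m$, but $a_{2m} = 0$. So $\Lambda[1]$ is reachable.
\end{example}

\section{Gaps in Hilbert functions} \label{sec.gaps}

We consider a free algebra $F$ on finitely many \emph{letters}, each with a positive \emph{weight}. A word then has both a length and a weight. In this section subscripts refer to the weight.

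\begin{proposition} \label{prop.gaps}
From a Turing machine one can compute a set of letters of weights $1$ and $3$, and a quotient $G$ of $F$ by relations of length at most $3$ which are homogeneous for length and weight, with the following property. The span $G' \subseteq G$ of the words of length at least $3$ vanishes in weights below $7$, and
\[ G'_n \neq 0 \text{ for all } n \geqslant 7 \iff \text{the machine does not halt on the blank tape.} \]
\end{proposition}

\begin{proof}
Let $\Sigma$ be a finite set with elements $\beta,\sigma,\omega$ and a map $\varphi \colon \Sigma^2 \to \Sigma$. Form a triangle whose first row is $\sigma$, and in which the row $x_0 \cdots x_t$ is followed by
\[ \varphi(\beta,x_0) \; \varphi(x_0,x_1) \; \cdots \; \varphi(x_t,\beta). \]
We can choose these data such that $\omega$ occurs in the triangle if and only if the machine halts. To do so, view the machine as a cellular automaton with local rule $\delta(a,b,c)$, blank symbol $\beta$, initial cell $\sigma$ and a single halting symbol $\omega$. Adjoin all pairs of symbols, identify $(\beta,\beta)$ with $\beta$, and put $\varphi(a,b) = (a,b)$ and $\varphi((a,b),(b,c)) = \delta(a,b,c)$.

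The letters of weight $1$ are two \emph{markers} $\vdash$ and $\dashv$. The letters of weight $3$ are $\circ$, the letters $a$ and $\overline{a}$ for $a \in \Sigma$, and the \emph{heads} $s$, $l$ and $r_a$ for $a \in \Sigma$. A \emph{configuration} is a word
\[ {\vdash}\, \overline{u}\, q\, v\, {\circ}^j\, {\dashv}, \]
where $u$ and $v$ are words in $\Sigma$, $q$ is a head, and $j \geqslant 0$. The \emph{moves} are the substitutions
\begin{gather*}
{\vdash}\, s\, {\circ} \mapsto {\vdash}\, l\, \sigma, \qquad {\vdash}\, l \mapsto {\vdash}\, r_\beta, \qquad \overline{a}\, l \mapsto l\, a, \\
r_a\, b \mapsto \overline{\varphi(a,b)}\, r_b, \qquad r_a\, {\circ} \mapsto l\, \varphi(a,\beta).
\end{gather*}
At most one move applies to a configuration, and the result is again a configuration. There are no cycles: as long as no $\circ$ is consumed, the head can only travel to the left, turn once, and travel to the right. The run from the \emph{initial} configuration ${\vdash}\, s\, {\circ}^j\, {\dashv}$ writes down the triangle row by row until it runs out of space.

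We define $G$ by the following relations.
\begin{itemize}
\item[(a)] Every word of length $2$ which occurs in no configuration is zero.
\item[(b)] Let $w \neq {\vdash}\, s\, {\circ}$ be a word of length $3$ which occurs in a configuration and has a head in the middle. Then $w = \sum w'$, where the sum is over all words $w'$ which a move turns into $w$.
\item[(c)] $\omega = \overline{\omega} = 0$.
\end{itemize}
By (a), a non-zero word can only contain $\vdash$ at its beginning and $\dashv$ at its end. If it contains both, which means that its weight is $2$ modulo $3$, then it is a configuration. By (b), the words ${\vdash}\, q\, {\dashv}$ vanish. So $G'_n = 0$ for $n<7$. No relation involves subwords of ${\circ}^m$ or ${\circ}^m {\dashv}$, so $G'_n \neq 0$ for all $n \geqslant 7$ with $n \not\equiv 2 \pmod 3$.

It remains to consider $n = 3j+5$ with $j \geqslant 1$. A move only involves the new head and its two neighbours. Therefore, modulo (a), the consequences of (b) in weight $n$ say precisely that each non-initial configuration is the sum of its predecessors. As there are no cycles, (a) and (b) leave a space of dimension one. In it, the configurations on the run from ${\vdash}\, s\, {\circ}^j\, {\dashv}$ are equal and non-zero, and all others are zero. So, by (c), $G'_n = 0$ if and only if this run writes $\omega$ or $\overline{\omega}$. This happens for some $j$ if and only if $\omega$ occurs in the triangle.
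\end{proof}

We have no control over the homological algebra of $G$. We therefore regard $G'$ as a module over a tensor product of two free algebras, in analogy with Mihailova's construction for groups \cite{Mih}.

\begin{construction} \label{const.pres}
Let $E = F \otimes F^{\mathrm{op}}$, so that right $E$-modules are $F$-bimodules. Let $L \subseteq G$ be the span of the words of length $3$, and $K \subseteq F$ the span of the words of length $4$ and weight at least $8$. Define
\begin{align*}
\partial \colon F \otimes K \otimes F & \longrightarrow F \otimes L \otimes F, \\
1 \otimes xwy \otimes 1 & \longmapsto x \otimes wy \otimes 1 - 1 \otimes xw \otimes y,
\end{align*}
where $x$ and $y$ are letters.

Then $\Cok \partial \cong G'$. Indeed, if we use all words of lengths $4$ and $3$ in $F$, the same formula presents the span of the words of length at least $3$ in $F$. Passing to $L$ imposes the relations of $G$, since these have length at most $3$. The words of length $4$ omitted from $K$ have weight at most $6$, and are mapped to zero.
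\end{construction}

\section{Proof of the main result} \label{sec.proof}

Fix a Turing machine, and keep the notation of Section~\ref{sec.gaps}. For each part of Theorem~\ref{thm.main} we construct a dg algebra satisfying (H$'$) such that
\begin{equation} \label{eq.pattern}
a_{2n} = 4 \dim G'_{n+7} \ \text{ for } n \geqslant 0, \qquad a_n \geqslant 4 \ \text{ for $n$ odd or negative.}
\end{equation}
By Theorem~\ref{thm.line} and Proposition~\ref{prop.gaps}, its shift is then reachable if and only if the machine halts. All constructions only involve linear algebra over the prime field, so the theorem follows.

\subsection*{Finite dimensional graded algebras}

Let $U$ be the dual of the span of the letters, with $x^*$ in degree $2\wt(x)-1$. Let $k \oplus U$ be the algebra with $U^2 = 0$, and let
\[ R = (k \oplus U) \otimes (k \oplus U) \]
be the ordinary tensor product, without signs.

Put $M' = L^* \oplus K^*$. The part of weight $w$ is placed in degree $2w-14$ for $L^*$, and in degree $2w-15$ for $K^*$. These degrees are non-negative. The two copies of $U$ annihilate $K^*$, and act $U \otimes L^* \to K^*$ by the duals of $xwy \mapsto x \otimes wy$ and $xwy \mapsto y \otimes xw$. This makes $M'$ a graded $R$-module.

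The minimal free resolution of $k$ over $R$ has generators $\mathrm{T}(U) \otimes \mathrm{T}(U)$, where each tensor factor $x^*$ contributes $2\wt(x)$ to the total degree. So $k \Lt_R M'$ is the complex
\[ \mathrm{T}(U) \otimes L^* \otimes \mathrm{T}(U) \longrightarrow \mathrm{T}(U) \otimes K^* \otimes \mathrm{T}(U), \]
with the first term in even and the second in odd total degrees. After changing the signs of some basis vectors, its differential is the graded dual of $\partial$. Hence
\[ \Hh_{2n}(k \Lt_R M') \cong (G'_{n+7})^*. \]
As there are letters of weight $1$, the homology of $k \Lt_R k$ is non-zero precisely in the even degrees $\geqslant 0$. By Lemma~\ref{lem.betti}, the algebra
\[ \Lambda\big(R,\ (M' \oplus k\langle 1\rangle)^4,\ (k \oplus k\langle 1\rangle)^4\big) \]
satisfies \eqref{eq.pattern}. This proves (1).

\subsection*{Finite dg quivers}

We now make $E$ a dg algebra with zero differential, by taking twice the weight as the degree. Consider the right and left dg $E$-modules
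\[ C = \big(\Cone(\partial)[-14] \oplus E[1]\big)^4, \qquad C' = (E \oplus E[1])^4. \]
Both are semi-free on finitely many generators of non-negative degree. We have $\Hh_{2n} C \cong (G'_{n+7})^4$, while the spaces $\Hh_{2n+1} C$ and $\Hh_n C'$ have dimension at least $4$ for all $n \geqslant 0$.

The algebra $E$ is Koszul of global dimension $2$. It is quasi-isomorphic to the finite dg quiver $\widetilde{E}$ with one vertex $Y$, two loops $x'$, $x''$ for each letter $x$, and loops $\gamma_{xy}$ with $d\gamma_{xy} = x'y'' - y''x'$. The formulas for $C$ and $C'$ define semi-free $\widetilde{E}$-modules $\widetilde{C}$ and $\widetilde{C}'$ with the same homology.

Let $\Lambda$ be obtained from $\widetilde{E}$ by adding a vertex $X$ and
\begin{itemize}
\item an arrow $Y \to X$ for each generator of $\widetilde{C}$, with its differential;
\item an arrow $X \to Y$ for each generator of $\widetilde{C}'$, with differential zero;
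\item for all arrows $b \colon X \to Y$ and $h \colon Y \to X$ of degree $0$, a loop of degree $1$ at $X$ with differential $hb$.
\end{itemize}
The cycles at $X$ which do not visit $X$ in between span a complex $D$. It is finite dimensional in each degree, and $\Hh_0 D = 0$. We have
\[ R = \mathrm{T}(D), \qquad M = R \otimes \widetilde{C}, \qquad N = \widetilde{C}' \otimes R, \]
and $e_Y \Lambda e_Y = \widetilde{E} \oplus (\widetilde{C}' \otimes R \otimes \widetilde{C})$. So all $\Hh_n \Lambda$ are finite dimensional, and $\End(X) = k$. Since $\overline{\Lambda} \simeq E$, hypothesis (H$'$) holds. Finally $k \Lt_R M \cong \widetilde{C}$ and $N \Lt_R k \cong \widetilde{C}'$, which gives \eqref{eq.pattern}. This proves (2).

\subsection*{Algebras of finite global dimension}

We first realise $E$, $C$ and $C'$ by an ungraded algebra and ungraded modules.

\smallskip
\emph{Step 1.} Let $B_0$ have a vertex $Y$, and for each letter $x$ of weight $w$ a cycle
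\[ Y = z_0 \to z_1 \to \dots \to z_{2w} \to z_{2w+1} = Y \]
through new vertices. The relations are the paths of length two whose middle vertex is not $Y$. This monomial algebra is finite dimensional and has finite global dimension. Its dg quiver has, for each cycle, closed or non-closed arrows $\alpha_{qp} \colon z_p \to z_q$ of degree $q-p-1$ for $0 \leqslant p<q \leqslant 2w+1$, with $d\alpha_{qp} = \sum_{p<r<q} \pm \alpha_{qr}\alpha_{rp}$. Deleting the new vertices leaves one loop of degree $2w$ for each letter, that is $F$.

Therefore $B = B_0 \otimes B_0$ has finite global dimension, and $B \dq e \simeq E$. Here $e$ is the sum of all vertices except $(Y,Y)$, which we again call $Y$.

\smallskip
\emph{Step 2.} The $\alpha_{qp}$ with $q \leqslant 2w$ make $\bigoplus_{p=0}^{2w} P_{z_p}[2w-p]$ a twisted complex, that is an object $Z_x \in \per B_0$. It has a projection $s_x \colon Z_x \to P_Y[2w]$, and a map $t_x \colon Z_x \to P_Y$ with components $\pm\alpha_{2w+1,p}$. In $\per F$ these become the identity and multiplication by $x$.

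So the column of $\partial$ for a word $xwy$ lifts to $\per B$: as its source take a shift of $Z_x \otimes Z_y$, and as its entries multiples of $t_x \otimes s_y$ and $s_x \otimes t_y$. We obtain a bounded complex $\widehat{C}$ of projective $B$-modules with $\widehat{C} \Lt_B E \cong C$, which we may take to be minimal.

For $i<0$ we have $\Hom(\widehat{C},S_Y[i]) = \Hom(C,k[i]) = 0$. So the terms of $\widehat{C}$ in negative degrees lie in $\add eB$, and we may discard them. Clearly $C'$ also lifts to a complex of left $B$-modules in non-negative degrees.

\smallskip
\emph{Step 3.} Suppose that the homology of $\widehat{C}$ lies in degrees $0,\dots,m$ with $m>0$. Choose an injective module $I$ and a map $\widehat{C} \to I[m]$ which is injective on $\Hh_m$. Replace $B$ by its one-point extension by $I$, and add the new vertex to $e$. The global dimension remains finite. The old algebra is the derived quotient by the new vertex, so neither $B \dq e$ nor the images of our two complexes over $E$ change.

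The new projective $P$ contains $I$. Thus the cocone of $\widehat{C} \to P[m]$ has homology in degrees $0,\dots,m-1$, and its image over $E$ is still $C$. We iterate this, and then do the same for left modules. In the end we have an ordinary right $B$-module $V$ and an ordinary left $B$-module $V'$ with
\[ V \Lt_B E \cong C, \qquad E \Lt_B V' \cong C'. \]

\smallskip
\emph{Step 4.} Put
\[ A = \begin{pmatrix} k & V \\ V' & B \oplus (V' \otimes V) \end{pmatrix}, \]
where $V \cdot V' = 0$ and $V' \cdot V = V' \otimes V$. Call the new vertex $X$. Then $Ae_XA = Ae_X \otimes e_XA$ is a heredity ideal with quotient $B$. So $A \dq e_X \simeq B$, and $A$ has finite global dimension.

The dg algebra $\Lambda = A \dq e$ has $\End(X) = k$ by \eqref{eq.IY}, and $\overline{\Lambda} \simeq E$. So it satisfies (H$'$). The exact sequence $0 \to V \to e_XA \to S_X \to 0$ gives
\[ S_X \Lt_\Lambda \overline{\Lambda} \cong S_X \Lt_A E \cong (V \Lt_B E)[1] \cong C[1], \]
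and dually $\overline{\Lambda} \Lt_\Lambda S_X \cong C'[1]$. Hence \eqref{eq.pattern} holds.

Under silting reduction, the mutations in $\per A$ which keep $eA$ become the mutations in $\per \Lambda$, and the left mutation of $A$ at $P_X \oplus P_Y$ becomes $\Lambda[1]$. This proves (3). \qed

\section{The mutation tree} \label{sec.tree}

In this section we prove Theorem~\ref{thm.tree}.

For (1), let $W \oplus Z$ be reachable. If $a(W,Z) = 0$, then two left mutations give $W[1] \oplus Z$ and $W[1] \oplus Z[1]$. If $a(W,Z) = 1$, then the mutation triangle $W \to Z \to W' \to W[1]$ and its rotations are the triangles of three successive left mutations, which end in $W[1] \oplus Z[1]$. Since the shift is an automorphism of the mutation graph, $\Lambda[1]$ is reachable in both cases.

\medskip
For (2), we assume that every reachable object has at least two arrows in both directions. Call a sequence of mutations \emph{reduced} if no step undoes the previous one. It suffices to show that no non-empty reduced sequence leads from $\Lambda$ to some $\Lambda[m]$ with $m \in \mathbb{Z}$.

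Let $S = k \times k$ be the top of $\Hh_0\Lambda$, and consider the cohomological functors $\sigma^i = \Hh_{-i}(- \Lt_\Lambda S)$. The \emph{height} of a silting object $T = W \oplus Z$ is the largest $d$ with $\sigma^d T \neq 0$. For this $d$ we write $Q = \sigma^d$, and put
\[ \tp_W = QW \Big/ \sum_{f \colon Z \to W} f(QZ), \]
and similarly $\tp_Z$. If $T$ is loop-free, then $\tp_W \oplus \tp_Z$ is the top of the non-zero $\End(T)$-module $QT$. So at least one of the two summands is non-zero. For $T = \Lambda[m]$ both are.

Suppose that $Z$ has just been produced by a mutation which kept $W$. The mutation triangle provides a basis of $\Irr(W,Z)$ if this was a left mutation, and a basis of $\Irr(Z,W)$ if it was a right mutation. Applying $Q$, we obtain a representation $QW \rightrightarrows QZ$, respectively $QZ \rightrightarrows QW$, of a generalized Kronecker quiver.

We claim that after each step of a reduced sequence starting in $\Lambda$, the relevant one of the following statements holds.
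\begin{itemize}
\item[(L)] After a left mutation: $\tp_Z = 0$, and $QW \rightrightarrows QZ$ has a quotient $V \rightrightarrows V'$ with $0 < \dim V \leqslant \dim V'$.
\item[(R)] After a right mutation: every non-zero quotient $V \rightrightarrows V'$ of $QZ \rightrightarrows QW$ has $\dim V > \dim V'$.
\end{itemize}
Condition (R), applied to the quotient $0 \rightrightarrows \tp_W$, gives $\tp_W = 0$. So in both cases one of the two tops vanishes, and the theorem follows from the claim.

\begin{lemma} \label{lem.top}
Let $W \oplus Z$ be reachable with $\tp_W \neq 0$. Then {\rm (R)} holds after right mutation at $W$, and {\rm (L)} holds after left mutation at $Z$.
\end{lemma}

\begin{proof}
Let $d$ be the height. The triangle $W'' \to Z^a \to W \to$ gives $\sigma^{d+1}W'' = \tp_W$, and $\sigma^i W'' = 0$ for $i > d+1$. So the new height is $d+1$, and the new representation is $\tp_W \rightrightarrows 0$.

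For the triangle $Z \to W^a \to Z' \to$ the height remains $d$, and $QZ' = \Cok(QZ \to QW^a)$. So $\tp_{Z'} = 0$, and $\tp_W \rightrightarrows (\tp_W)^a$ is a quotient of the new representation.
\end{proof}

We prove the claim by induction. Lemma~\ref{lem.top} covers all four possible first steps.

Assume that (L) holds. Then $\tp_W \neq 0$, so the lemma covers right mutation at $W$ and left mutation at $Z$. Right mutation at $Z$ would undo the last step. There remains the left mutation $W \to Z^a \to W' \to$, which we may form using the given basis of $\Irr(W,Z)$. As $QZ \neq 0$, the height does not change, and $QW' = \Cok(QW \to QZ^a)$. So $\tp_{W'} = 0$, and the new representation has the quotient $V' \rightrightarrows V''$ with $V'' = \Cok(V \to V'^a)$. Since $a \geqslant 2$, we get
\[ \dim V'' \geqslant a \dim V' - \dim V \geqslant \dim V' > 0. \]

Assume that (R) holds. Then $\tp_Z \neq 0$, so the lemma covers right mutation at $Z$ and left mutation at $W$. Left mutation at $Z$ would undo the last step. There remains the right mutation $W'' \to Z^a \to W \to$, formed using the given basis of $\Irr(Z,W)$. As $\tp_W = 0$, the height does not change, and
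\[ QW'' \longrightarrow QZ^a \longrightarrow QW \longrightarrow 0 \]
is exact. Let $V'' \rightrightarrows V$ be a non-zero quotient of the new representation. If $V = 0$ there is nothing to show. Otherwise put $V' = \Cok(V'' \to V^a)$. Then $V \rightrightarrows V'$ is a quotient of $QZ \rightrightarrows QW$, so
\[ \dim V > \dim V' \geqslant a \dim V - \dim V''. \]
Since $a \geqslant 2$, this gives $\dim V'' > \dim V$. \qed

\section{Persistence of multiple arrows} \label{sec.rich}

It remains to prove Theorem~\ref{thm.line}. For this we find a configuration of maps which guarantees multiple arrows, and which reproduces itself under mutation. We assume (H) throughout.

\begin{definition}
Let $W \oplus Z$ be reachable. The ordered pair $(W,Z)$ is \emph{left rich} if $W$ and $Z$ can be represented by cofibrant dg modules admitting chain maps
\[ f_0,f_1,f_2 \colon W \to Z \qquad \text{and} \qquad \varepsilon_1,\dots,\varepsilon_4 \colon Z \to Z \]
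such that
\begin{itemize}
\item[(i)] $\varepsilon_i\varepsilon_j = 0$ and $\varepsilon_i f_0 = 0$ as chain maps, for all $i$ and $j$;
\item[(ii)] $f_0,f_1,f_2$ are linearly independent in $\Irr(W,Z)$;
\item[(iii)] $\varepsilon_1,\dots,\varepsilon_4$ are linearly independent in $\m_Z/\m_Z^2$;
\item[(iv)] $\varepsilon_3,\varepsilon_4$ are linearly independent modulo
\[ \m_Z^2 + k\varepsilon_1 + k\varepsilon_2 + f_1\Hom(Z,W) + f_2\Hom(Z,W). \]
\end{itemize}
It is \emph{right rich} if the dual conditions hold. Thus the $\varepsilon_i$ are still endomorphisms of $Z$, but the $f_t$ go from $Z$ to $W$.
\end{definition}

\begin{proposition} \label{prop.rich}
Let $(W,Z)$ be left rich, and let $W' \oplus Z$ be the left mutation at $W$. Then $(W',Z)$ is left rich, and $(Z,W')$ is both left and right rich. The same holds with left and right interchanged.
\end{proposition}

\begin{proof}
By duality we only treat the first statement. Extend $f_0,f_1,f_2$ to chain maps $f_0,\dots,f_{a-1}$ forming a basis of $\Irr(W,Z)$. Let $W' = W[1] \oplus Z^a$ be the cone of $f = (f_t)$. The inclusions $\iota_t \colon Z \to W'$ are chain maps, and form a basis of $\Irr(Z,W')$. Since $\Hom(Z,W[1]) = 0$, we have
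\begin{equation} \label{eq.coord}
\Hom(Z,W') = \End(Z)^a / f\Hom(Z,W).
\end{equation}

The projection $\pi_0 \colon W' \to Z$ to the zeroth copy is not a chain map. However $h_i = \varepsilon_i\pi_0$ is, because $\varepsilon_i f_0 = 0$. As chain maps,
\begin{equation} \label{eq.strict}
h_i\iota_0 = \varepsilon_i, \qquad h_i\iota_t = 0 \ \text{ for } t \neq 0, \qquad \varepsilon_j h_i = 0.
\end{equation}
Composition with $\iota_0$ sends $\m_Z\Hom(W',Z)$ into $\m_Z^2$. So, by (iii), the maps $h_1,\dots,h_4$ are linearly independent in $\Irr(W',Z)$.

It follows that $(W',Z)$ is left rich, with $(h_3,h_1,h_2)$ in place of $(f_0,f_1,f_2)$ and the same $\varepsilon_i$. For (iv), note that
\[ h_l\Hom(Z,W') = \varepsilon_l\End(Z) \subseteq k\varepsilon_l + \m_Z^2. \]

For $(Z,W')$ we use the endomorphisms
\[ \eta_1 = \iota_2h_3, \qquad \eta_2 = \iota_2h_4, \qquad \eta_3 = \iota_1h_3, \qquad \eta_4 = \iota_1h_4 \]
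of $W'$. By \eqref{eq.strict}, the chain maps $\eta_i\eta_j$, $\eta_i\iota_1$ and $h_3\eta_i$ are all zero.

Choose linear forms $\lambda_3,\lambda_4$ on $\End(Z)$ which vanish on the subspace in (iv) and are dual to $\varepsilon_3,\varepsilon_4$. For $z \in \End(W')$ write $z\iota_0 = \sum_s \iota_s y_s$ with $y_s \in \End(Z)$, and put
\[ \lambda_{ti}(z) = \lambda_i(y_t) \qquad \text{for } t \in \{1,2\},\ i \in \{3,4\}. \]
This is well defined by \eqref{eq.coord}, since $\lambda_i$ vanishes on $f_t\Hom(Z,W)$.

An element of $\m_{W'}$ factors through $Z^a \to W'$, so it sends each $\iota_r$ into $\sum_s \iota_s\m_Z$. Hence an element of $\m_{W'}^2$ sends $\iota_0$ into $\sum_s \iota_s\m_Z^2$. So the four forms $\lambda_{ti}$ vanish on $\m_{W'}^2$. They are dual to the four maps $\iota_th_i$, which proves (iii) for the $\eta_j$.

The forms $\lambda_{13},\lambda_{14}$ are dual to $\eta_3,\eta_4$, and vanish on $\eta_1$ and $\eta_2$. They also vanish on $\iota_0\Hom(W',Z)$ and $\iota_2\Hom(W',Z)$. So $(Z,W')$ is left rich, with $(\iota_1,\iota_0,\iota_2)$ in place of $(f_0,f_1,f_2)$.

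Finally, let $z \in \Hom(Z,W')h_l$ with $l \in \{1,2\}$. Then we may take all $y_s$ in $\End(Z)\varepsilon_l \subseteq k\varepsilon_l + \m_Z^2$, so $\lambda_{13}(z) = \lambda_{14}(z) = 0$. Hence $(Z,W')$ is right rich, with $(h_3,h_1,h_2)$ in place of $(f_0,f_1,f_2)$.
\end{proof}

\begin{lemma} \label{lem.start}
Assume {\rm (H$'$)}, and let $n \in \mathbb{Z}$ be such that $a_{n-1}, a_n \geqslant 4$. Then $(X,Y_n)$ is both left and right rich.
\end{lemma}

\begin{proof}
Every composite $X \to Y_m \to X$ vanishes in $\T$, since $\End(X) = k$. In particular $\m_{Y_n}^2 = 0$.

We claim that composition gives an isomorphism
\begin{equation} \label{eq.tensor}
\Hom(X,Y_n) \otimes \Hom(Y_n,X) \longrightarrow \m_{Y_n}.
\end{equation}
It is onto by Lemma~\ref{lem.loopfree}. Its source is $\Hom(Y_n,X^{a_{n-1}})$, so its kernel is the image of $\Hom(Y_n,Y_{n-1})$. In $\T/\thick X$ we have $Y_m \cong Y[m]$, so \eqref{eq.IY} gives
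\[ \Hom(Y_n,Y_{n-1})/[X] \cong \Hh_1\overline{\Lambda} = 0. \]
Thus any map $Y_n \to Y_{n-1}$ factors through $\add X$, and its composite with $Y_{n-1} \to X^{a_{n-1}}$ vanishes. This proves the claim.

Choose linearly independent maps $b_1,\dots,b_4 \colon X \to Y_n$ and $h_1,\dots,h_4 \colon Y_n \to X$. We next arrange that $h_jb_i = 0$ on chain level. Let $\Gamma$ be the dg quiver with two vertices, arrows $b_i,h_j$ of degree $0$, and loops $\rho_{ji}$ with $d\rho_{ji} = h_jb_i$. Its corner at $X$ is the tensor algebra of an acyclic complex. It follows that the projection to $\Gamma_0 = \Gamma/(\rho_{ji},h_jb_i)$ is a quasi-isomorphism.

A choice of chain maps and homotopies makes $X \oplus Y_n$ a dg $\Gamma$-$\Lambda$-bimodule. Let $P$ be a cofibrant resolution of this bimodule. Then $P \to \Gamma_0 \otimes_\Gamma P$ is a quasi-isomorphism, and its target is cofibrant over $\Lambda$. The target provides representatives with $h_jb_i = 0$.

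Now take $(f_0,f_1,f_2) = (b_1,b_2,b_3)$ and $\varepsilon_i = b_1h_i$. Conditions (i) and (ii) are clear, and (iii) and (iv) follow from \eqref{eq.tensor}. So $(X,Y_n)$ is left rich. For right richness take $(h_1,h_2,h_3)$ and $\varepsilon_i = b_ih_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.line}]
The first statement follows from Theorem~\ref{thm.tree}(1), since $a_n = a(Y_n,X)$.

Assume that all $a_n$ are at least $4$. Then each $X \oplus Y_n$ has at least four arrows in both directions. Any other reachable object is obtained by a reduced sequence which runs along this line to some $X \oplus Y_n$, and then mutates at $X$.

By Lemma~\ref{lem.start}, this mutation at $X$ is performed at a pair which is rich on the side to which we mutate. After any such mutation, Proposition~\ref{prop.rich} shows that the same is true for each of the three mutations which do not undo it. It also shows that there are at least three arrows in both directions. By induction, every reachable object has at least three arrows in both directions. So $\Lambda[1]$ is not reachable, by Theorem~\ref{thm.tree}(2).
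\end{proof}

\end{document}
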